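\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\overline{p}}
\newcommand{\z}{\overline{z}}
\newcommand{\up}{{\uparrow}}
\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\cl}{\operatorname{cl}}

\title{Explicit Quotients and Imaginaries in Intuitionistic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coequivalence relation is a formula $\rho(\p_1,\p_2)$ which a logic proves to be an equivalence relation. It separates variables if it amounts to a conjunction of formulas $\psi(\p_1)\leftrightarrow\psi(\p_2)$. Ghilardi and Zawadowski showed that in $\IPC$ this need not happen. We determine all the coequivalence relations of $\IPC$. Each one is the equality relation of a \emph{name}, a hereditarily finite set whose membership conditions are given by formulas, and a name can be computed from the relation. The ranks of names form a strict hierarchy, whose first level consists of the separating relations. We characterize this level by a pigeonhole principle, and show that membership in it is PSPACE-complete. From the normal form we deduce that existentially closed Heyting algebras eliminate imaginaries once finite sets of names are added as sorts. Finally, consider any superintuitionistic or normal modal logic with the Beth property whose algebras have a model completion. We prove that all its coequivalence relations separate variables if and only if the model completion weakly eliminates imaginaries. For these logics, this answers a question of Almeida and De Berardinis.
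\end{abstract}

\section{Introduction}

Beth's theorem says that a proposition which is defined implicitly can be defined by a formula. The same question can be asked about quotients. Following Ghilardi and Zawadowski \cite{GZ02}, a \emph{coequivalence relation} is a formula $\rho(\p_1,\p_2)$ that is provably reflexive, symmetric and transitive. It \emph{separates variables} if there are formulas $\psi_i(\p)$ whose values form a complete invariant of the class of $\p$. For a logic with the Beth property, coequivalence relations are the equivalence relations in the dual of the category of finitely presented algebras, and the separating ones are the effective ones. If all of them separate variables, the logic has the \emph{coequivalence separation property} (CoSP).

Classical logic has the CoSP, but the property is rare. Ghilardi and Zawadowski \cite{GZ95} showed that it fails for $\IPC$, that is, that $\mathbf{HA}_{fp}^{op}$ is not Barr-exact. De Berardinis \cite{DB} proved that its profinite analogue holds for only five extensions of $\mathsf{S4}$ with the finite model property. Almeida and De Berardinis \cite{AD} gave an explicit counterexample in $\mathsf{S5}$, proved that a local form of the property holds there, and asked how exactly the CoSP is related to elimination of imaginaries. Ye \cite{Ye1} identified the sheaf topos of \cite{GZ95} with the ex/reg-completion of the dual of profinite Heyting algebras, and met a similar shortage of quotients in the Galois theory of local Heyting algebras \cite{Ye2}.

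These results show that some quotients are missing. To our knowledge, it has not been determined which ones are missing, or what has to be added in order to make them explicit. In model theory the corresponding task is to classify the imaginaries of a structure, as was done for algebraically closed valued fields in \cite{HHM}. We carry out this task for intuitionistic logic.

Our invariants are \emph{names}, modelled on the names of set-theoretic forcing. A name is a finite list of simpler names, each with a condition saying at which points of a Kripke model it counts as a member. Equality of names is expressed by an intuitionistic formula $t\approx t'$, which is an equivalence relation by construction. We prove the following.
\begin{enumerate}
\item \textbf{Normal form} (Theorem~\ref{thm:normal}). For every coequivalence relation $\rho$ of $\IPC$, with domain $\tau$, one can compute a name $t$ such that
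\[
\rho(\p_1,\p_2)\dashv\vdash\tau(\p_1)\wedge\tau(\p_2)\wedge\big(t(\p_1)\approx t(\p_2)\big).
\]
The rank of $t$, which measures the nesting of names, cannot be bounded (Theorem~\ref{thm:hierarchy}).
\item \textbf{Separation} (Theorem~\ref{thm:criterion} and Corollary~\ref{cor:pspace}). The relation $\rho$ separates variables exactly when there is a uniform bound on the number of ways to extend a $\rho$-class from the strict successors of a point to the point itself. This is decidable, and PSPACE-complete.
\item \textbf{Imaginaries} (Theorems~\ref{thm:bridge} and~\ref{thm:ei}). For superintuitionistic and normal modal logics with the Beth property and a model completion, the CoSP is equivalent to weak elimination of imaginaries. For Heyting algebras this fails, but every definable set has a canonical parameter which is a finite set of names.
\end{enumerate}

The idea behind the normal form is to read the class of $\p$ as a language of finite Kripke models, and to minimize it in the manner of Myhill and Nerode \cite{Nerode}. The states of the minimal device are again classes of models. They depend only on the language, there are finitely many at each point, and all but one are defined by strictly more subformulas of $\rho$. Iterating therefore produces a canonical hereditarily finite object.

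Section~\ref{sec:prelim} collects the facts we need about Kripke models. Section~\ref{sec:names} introduces names and proves the normal form. Section~\ref{sec:sep} studies separation and the hierarchy of ranks, and Section~\ref{sec:imag} treats imaginaries.

\section{Logic and Kripke models}\label{sec:prelim}

We write $\p,\z$ for finite tuples of distinct variables, and $\p_1,\p_2,\dots$ for disjoint copies of $\p$. For a normal modal logic, $\vdash$ denotes global consequence.

\begin{definition}[Coequivalence relation \cite{GZ02,AD}]
A formula $\rho(\p_1,\p_2)$ is a \emph{$\tau$-coequivalence relation} if $\rho(\p_1,\p_2)\vdash\tau(\p_1)\wedge\tau(\p_2)$ and
\[
\tau(\p)\vdash\rho(\p,\p),\qquad \rho(\p_1,\p_2)\vdash\rho(\p_2,\p_1),\qquad \rho(\p_1,\p_2)\wedge\rho(\p_2,\p_3)\vdash\rho(\p_1,\p_3).
\]
It \emph{separates variables} if $\rho\dashv\vdash\tau(\p_1)\wedge\tau(\p_2)\wedge\bigwedge_{i=1}^m(\psi_i(\p_1)\leftrightarrow\psi_i(\p_2))$ for some $\psi_1,\dots,\psi_m$.
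\end{definition}

Until Section~\ref{sec:imag} the logic is $\IPC$, in the language $(\wedge,\vee,\to,\bot)$, and all posets are finite. A \emph{valuation} $a$ of $\p$ on a poset $P$ assigns an upset to each variable. The \emph{colour} $a(w)$ is the set of variables true at $w$, and $\up w=\{v:v\geq w\}$. We write $w\Vdash\phi(a)$ for forcing, and $w\Vdash\rho(a,a')$ when $a$ and $a'$ interpret $\p_1$ and $\p_2$. We use freely that $\IPC$ is complete for finite posets, and that pulling a valuation back along a p-morphism does not change forcing \cite{CZ}. An induction on formulas gives the following.

\begin{lemma}\label{lem:root}
Let $\Sigma$ be closed under subformulas. The members of $\Sigma$ forced at $w$ are determined by the colour of $w$ and the set of members of $\Sigma$ forced at every $v>w$.
\end{lemma}

\begin{definition}[Guards and critical points]
A \emph{guard} is a classical Boolean combination of formulas, evaluated one point at a time, where a formula holds at $v$ if $v$ forces it. We write the classical connectives as \emph{and}, \emph{or}, \emph{not}, $\Rightarrow$. A point $v$ is \emph{$\gamma$-critical} if $v\nVdash\gamma$ and every $v'>v$ forces $\gamma$.
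\end{definition}

Note that $w\Vdash\gamma$ if and only if $\up w$ contains no $\gamma$-critical point.

\begin{lemma}\label{lem:guards}
Let $\theta$ be a guard and let $\gamma,\chi$ be formulas.
\begin{enumerate}
\item There is a formula $\Box\theta$ which is forced at $w$ exactly when $\theta$ holds throughout $\up w$.
\item Let $v$ be $\gamma$-critical. Then $v\Vdash\chi\to\gamma$ if and only if $v\nVdash\chi$, and $v\Vdash\gamma\to\chi$ if and only if every $v'>v$ forces $\chi$.
\item There is a formula $\gamma|\theta$ whose critical points are the $\gamma$-critical points satisfying $\theta$.
\item There is a formula $\Box_\gamma\theta$ which is forced at $w$ exactly when $\theta$ holds at all $\gamma$-critical points of $\up w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, use conjunctive normal form to write $\theta$ as a conjunction of guards $\alpha\Rightarrow\beta$ with $\alpha,\beta$ formulas, and take $\bigwedge(\alpha\to\beta)$. Item 2 is immediate. By 2, there is a formula $\chi$ that agrees with $\theta$ at all $\gamma$-critical points. The points refuting $\chi\to\gamma$ form the downset generated by the antichain of $\gamma$-critical points forcing $\chi$. So $\gamma|\theta=\chi\to\gamma$ is as required in 3. For 4 take $\gamma|(\text{not }\theta)$.
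\end{proof}

In particular, if $\theta$ is a guard then so is ``$\theta$ holds somewhere in $\up w$''. Now fix $\p$, $\z$, and a finite set $\Sigma$ of formulas in these variables which contains the variables and is closed under subformulas.

\begin{definition}[Lifts and types]
A \emph{lift over} $w\in P$ is a triple $u=(Q,f,b)$, where $Q$ is a rooted poset, $f\colon Q\to P$ is a p-morphism sending the root to $w$, and $b$ is a valuation of $\z$ on $Q$. For $q\in Q$, the restriction of $u$ to $\up q$ is a lift $u_q$ over $f(q)$. Given a valuation $a$ of $\p$ on $P$, the \emph{type} $\tp(u)$ is the set of members of $\Sigma$ forced at the root of $Q$ under $b$ and the pullback of $a$. For a class $S$ of lifts put $\tp(S)=\bigcap_{u\in S}\tp(u)$, with $\tp(\emptyset)=\Sigma$.
\end{definition}

The next lemma is the semantic form of Pitts's theorem \cite{Pitts}, and is essentially due to Ghilardi and Zawadowski \cite{GZ95} and to Visser \cite{Visser}. We include a proof of the version we use.

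\begin{lemma}\label{lem:types}
For each $\sigma\subseteq\Sigma$ one can compute a guard $r_\sigma(\p)$ which, in every model, holds at $w$ exactly when some lift over $w$ has type $\sigma$.
\end{lemma}
\begin{proof}
Call $\sigma$ \emph{coherent} if it omits $\bot$, is closed under modus ponens, and obeys the truth tables for the conjunctions and disjunctions in $\Sigma$. For incoherent $\sigma$ let $r_\sigma$ be false. For coherent $\sigma$ we use downward induction. Let $k_\sigma$ hold at $w$ when $a(w)=\sigma\cap\p$ and every implication $\alpha\to\beta$ in $\Sigma\setminus\sigma$ has a \emph{witness}. This is a set $\sigma'$ containing $\alpha$ but not $\beta$, such that either $\sigma'=\sigma$, or $\sigma'\supsetneq\sigma$ and $r_{\sigma'}$ holds somewhere in $\up w$. Let $r_\sigma$ hold at $w$ when $k_\sigma$ holds at $w$ and every $v\geq w$ satisfies $k_\sigma$ or some $r_{\sigma'}$ with $\sigma'\supsetneq\sigma$.

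Suppose that $u$ lies over $w$ and has type $\sigma$. The lifts $u_q$ provide witnesses, by induction, so $k_\sigma$ holds at $w$. Every $v\geq w$ carries some $u_q$. If its type is $\sigma$, then $k_\sigma$ holds at $v$ for the same reason. Otherwise $r_{\sigma'}$ holds at $v$ for its type $\sigma'\supsetneq\sigma$. Thus $r_\sigma$ holds at $w$.

Conversely, give $W=\{(v,\sigma):r_\sigma\text{ holds at }v\}$ the product order, and make a variable true at $(v,\sigma)$ if it belongs to $\sigma$. If $(v,\sigma)\in W$ and $v'\geq v$ satisfies $k_\sigma$, then $(v',\sigma)\in W$. It follows that the projection $W\to P$ is a p-morphism. By induction on $\chi\in\Sigma$, using coherence and witnesses, $(v,\sigma)\Vdash\chi$ if and only if $\chi\in\sigma$. So $\up(w,\sigma)$ is a lift over $w$ of type $\sigma$.
\end{proof}

For $\Delta\subseteq\Sigma$ let $e_\Delta=\Box(r_\sigma\text{ for some }\sigma\supseteq\Delta)$. A lift over $w$ restricts to a lift over each $v\geq w$. Hence $w\Vdash e_\Delta$ if and only if the type of some lift over $w$ contains $\Delta$.

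\section{Coequivalence relations and names}\label{sec:names}

\subsection{Names}

\emph{Labels} are natural numbers. We also use finite combinatorial data as labels, through a fixed coding.

\begin{definition}[Name]
A \emph{name} over $\p$ is a finite set of \emph{plain clauses} $(\ell,\theta,s)$ and \emph{critical clauses} $(\ell,\gamma,s)^*$. Here $\ell$ is a label, $\theta(\p)$ is a guard, $\gamma(\p)$ is a formula, and $s$ is a name constructed earlier. The name $\emptyset$ has \emph{rank} $0$. The rank of any other name is one more than the largest rank of a name in its clauses.

In a model $(P,a)$, a plain clause is \emph{active} at the points where $\theta$ holds, and a critical clause is active at the $\gamma$-critical points. The \emph{value} $|t|^a_w$ is defined by recursion. It is the function which sends each $v\geq w$ to the set of \emph{members} of $t$ at $v$, namely the triples
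\[
\big(\text{kind of the clause},\ \ell,\ |s|^a_v\big)
\]
given by the clauses of $t$ that are active at $v$. The kind is either plain or critical.
\end{definition}

\begin{proposition}\label{prop:equality}
For names $t,t'$ one can compute a formula $t(\p_1)\approx t'(\p_2)$ such that $w\Vdash t(a)\approx t'(a')$ if and only if $|t|^a_w=|t'|^{a'}_w$. In particular, $t(\p_1)\approx t(\p_2)$ is a $\top$-coequivalence relation.
\end{proposition}
\begin{proof}
Use induction on rank, reading $t$ in $\p_1$ and $t'$ in $\p_2$. For each plain clause $(\ell,\theta,s)$ of $t$ take
\[
\Box\big(\theta\Rightarrow\text{for some }(\ell,\theta',s')\in t'\colon\ \theta'\text{ and }s\approx s'\big).
\]
For each critical clause $(\ell,\gamma,s)^*$ of $t$ take
\[
\Box_\gamma\big(\text{for some }(\ell,\gamma',s')^*\in t'\colon\ (\text{not }\gamma')\text{ and }(\gamma\to\gamma')\text{ and }s\approx s'\big).
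\]
By Lemma~\ref{lem:guards}, a $\gamma$-critical point is $\gamma'$-critical exactly when it refutes $\gamma'$ and forces $\gamma\to\gamma'$. So these formulas say that, throughout $\up w$, every member of $t$ is a member of $t'$. Take their conjunction with the formulas for the opposite inclusion.
\end{proof}

We say that $t$ \emph{names} a $\tau$-coequivalence relation $\rho$ if $\rho\dashv\vdash\tau(\p_1)\wedge\tau(\p_2)\wedge(t(\p_1)\approx t(\p_2))$.

\begin{example}\label{ex:names}
The name $\{(i,\psi_i,\emptyset):1\leq i\leq m\}$ has rank $1$ and names $\bigwedge_i(\psi_i(\p_1)\leftrightarrow\psi_i(\p_2))$. Write $\langle\psi\rangle$ for $\{(0,\psi,\emptyset)\}$. Here are three names of rank $2$, with the relations they name:
\begin{align*}
&\{(0,\top,\langle\neg p\rangle),(0,\top,\langle\neg\neg p\rangle)\} && (\neg p_1\leftrightarrow\neg p_2)\vee(\neg p_1\leftrightarrow\neg\neg p_2),\\
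t_{\mathrm{pl}}={}&\{(0,\text{not }q,\langle p\rangle)\} && (q_1\leftrightarrow q_2)\wedge\big(q_1\vee(p_1\leftrightarrow p_2)\big),\\
t_{\mathrm{cr}}={}&\{(0,q,\langle p\rangle)^*\} && (q_1\leftrightarrow q_2)\wedge\big(((p_1\leftrightarrow p_2)\to q_1)\to q_1\big).
\end{align*}
The first is an unordered pair, and is the intuitionistic counterpart of the $\mathsf{S5}$ counterexample in \cite{AD}.
\end{example}

\subsection{Profiles}

Keep $\Sigma$ as in Section~\ref{sec:prelim}. For $\Gamma\subseteq\Sigma$, the \emph{solution class} $[\Gamma]^a_w$ consists of the lifts over points of $\up w$ whose type contains $\Gamma$. It is closed under $u\mapsto u_q$. If $A=[\Gamma]^a_w$ and $v\geq w$, we write $A_v=[\Gamma]^a_v$; this is the part of $A$ lying over $\up v$. We shall attach to $A$ finite data that depend only on the class $A$, and not on its presentation by $\Gamma$ and $a$.

A \emph{base at $w$} is a finite set $S$ of lifts over points of $\up w$ such that every $v>w$ is in the image of some member of $S$. Suppose that $c\subseteq\z$ is contained in the root colour of each member of $S$. Then we obtain a lift $w*_cS$ over $w$ by placing a new root of colour $c$ below the disjoint union of $S$, and sending it to $w$. Lemma~\ref{lem:root} gives two facts.
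\begin{enumerate}
\item[(B1)] Whether $w*_cS$ is defined, and if so its type, depend only on $a(w)$, $c$ and $\tp(S)$.
\item[(B2)] Let $u$ be a lift over $w$ with root colour $c$. Then $S_u=\{u_q:q\text{ is not the root}\}$ is a base at $w$, and $u$ has the same type as $w*_cS_u$ under every valuation $a$.
\end{enumerate}

\begin{definition}[Closure]
Let $A$ be a solution class at $w$ and let $S\subseteq A$ be a base at $w$. Put
\begin{align*}
\col(S)&=\{c: w*_cS\text{ is defined and belongs to }A\},\\
\cl(S)&=\{u\in A:\col(S\cup T\cup\{u\})=\col(S\cup T)\text{ for all finite }T\subseteq A\}.
\end{align*}
The classes $\cl(S)$ are the \emph{closed classes} of $A$. A closed class is \emph{proper} if it differs from $A$.
\end{definition}

\begin{lemma}\label{lem:closure}
Let $A=[\Gamma]^a_w$ and let $S,S'\subseteq A$ be bases at $w$.
\begin{enumerate}
\item $\cl(S)$ is the least closed class containing $S$. If $\cl(S)=\cl(S')$, then $\col(S)=\col(S')$.
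\item Let $\Delta=\tp(\cl(S))$. Then $\cl(S)=[\Delta]^a_w$, and this class is the closure of a base of type $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $S\subseteq\cl(S)$. Suppose that $S\subseteq\cl(S')$. Adding the members of $S$ one at a time gives $\col(S'\cup S\cup T)=\col(S'\cup T)$ for all finite $T\subseteq A$. So for $u\in\cl(S)$,
\[
\col(S'\cup T\cup\{u\})=\col(S'\cup S\cup T\cup\{u\})=\col(S'\cup S\cup T)=\col(S'\cup T).
\]
Thus $\cl(S)\subseteq\cl(S')$. If the two closures are equal, then $\col(S)=\col(S\cup S')=\col(S')$.

For 2, choose a finite $S'$ with $S\subseteq S'\subseteq\cl(S)$ and $\tp(S')=\Delta$. By 1, $\cl(S')=\cl(S)$. A lift $u\in[\Delta]^a_w$ belongs to $A$, since $\Delta\supseteq\Gamma$. Adding $u$ to $S'\cup T$ does not change the type of this set, so $u\in\cl(S')$ by (B1). The other inclusion holds by the definition of $\Delta$.
\end{proof}

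We may therefore write $\col(B)=\col(S)$ when $B=\cl(S)$.

\begin{definition}[Profile]
The \emph{profile} of a solution class $A$ at $w$ has one entry for each closed class $B$. The entry is $(\col(B),B)$ if $B$ is proper, and is just $\col(B)$ if $B=A$. It is marked \emph{plain} if $B$ contains a lift over $w$, and \emph{critical} otherwise.
\end{definition}

The profile does not mention $A$ itself. Nevertheless, profiles determine $A$.

\begin{proposition}\label{prop:determine}
Let $A=[\Gamma]^a_w$ and $A'=[\Gamma']^{a'}_w$, where $a,a'$ are valuations on the same poset. If $A_v$ and $A'_v$ have the same profile for every $v\geq w$, then $A=A'$.
\end{proposition}
\begin{proof}
We show that $u\in A$ implies $u\in A'$, by induction on the size of $u$; the converse is symmetric. Let $u\in A$ lie over $v$ and have root colour $c$. Then $S_u\subseteq A$, and so $S_u\subseteq A'$ by induction.

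The classes $A_v$ and $A'_v$ have the same proper closed classes. If one of these contains $S_u$, then by Lemma~\ref{lem:closure} the least one that does is the closure of $S_u$ both in $A_v$ and in $A'_v$. If none does, then the two closures are $A_v$ and $A'_v$. In either case $\col(S_u)$ is read from the same entry of the common profile, so it is the same for both classes. By (B2) for $a$ we have $c\in\col(S_u)$, and by (B2) for $a'$ it follows that $u\in A'$.
\end{proof}

\subsection{The normal form}

We next describe bases and profiles by formulas. Fix $\Gamma$ and let $A=[\Gamma]^a_w$. Let $\R$ be the set of types of members of $A$, and let $\R^\cap$ be the set of intersections of subsets of $\R$, the empty intersection being $\Sigma$. By (B1), $\col(S)=F(\tp(S))$ for a function $F$ which depends only on $\Gamma$ and $a(w)$. By Lemma~\ref{lem:types}, every property of the finite datum $(\R,F)$ is expressed by a guard, evaluated at $w$.

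\begin{lemma}\label{lem:definable}
Let $\Delta\subseteq\Sigma$.
\begin{enumerate}
\item $\Delta$ is the type of a base $S\subseteq A$ at $w$ if and only if $\Delta\in\R^\cap$ and $w$ either forces $e_\Delta$ or is $e_\Delta$-critical. Such a base can be chosen to contain a lift over $w$ if and only if $w\Vdash e_\Delta$.
\item $\Delta$ is the type of a closed class of $A$ if and only if it is the type of such a base and every $\sigma\in\R$ satisfies
\begin{equation}\tag{C}
\text{if }F(\Delta\cap\Theta\cap\sigma)=F(\Delta\cap\Theta)\text{ for all }\Theta\in\R^\cap,\text{ then }\Delta\subseteq\sigma.
\end{equation}
That class is $[\Delta]^a_w$. It has $\col$ equal to $F(\Delta)$, it is proper if and only if $\Delta\neq\tp(A)$, and its entry is plain if and only if $w\Vdash e_\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The condition on $w$ in 1 says that every $v>w$ forces $e_\Delta$. It is necessary, since the members of a base restrict to lifts over all $v>w$. Conversely, choose a finite subset of $A$ of type $\Delta$, and add for each $v>w$ a lift over $v$ whose type contains $\Delta$. These lifts are in $A$, because $\Delta\supseteq\Gamma$. A lift over $w$ of this kind exists exactly when $w\Vdash e_\Delta$.

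If $S$ is a base of type $\Delta$, then a member of $A$ of type $\sigma$ is in $\cl(S)$ exactly when the hypothesis of (C) holds. So (C) says that $\tp(\cl(S))=\Delta$. Now 2 follows from Lemma~\ref{lem:closure}.
\end{proof}

\begin{theorem}\label{thm:classes}
For each $\Gamma\subseteq\Sigma$ one can compute a name $t_\Gamma$ over $\p$, of rank at most $|\Sigma|+1$, such that for all $\Gamma,\Gamma'\subseteq\Sigma$, all valuations $a,a'$ on a poset, and all points $w$,
\[
[\Gamma]^a_w=[\Gamma']^{a'}_w\iff w\Vdash t_\Gamma(a)\approx t_{\Gamma'}(a').
\]
\end{theorem}
\begin{proof}
Let $C$ range over sets of colours. Let $g_{\Delta,C}$ be the guard which says, for the given $\Gamma$, that $\Delta\in\R^\cap$, that (C) holds for all $\sigma\in\R$, that $F(\Delta)=C$, and that $\Delta$ is not the intersection of $\R$. Let $h_{\Delta,C}$ be the same guard with the last condition negated. Note that $g_{\Delta,C}$ can hold only if $\Delta\supsetneq\Gamma$. Put $t^0_\Gamma=\emptyset$, and let $t^{n+1}_\Gamma$ consist of the clauses
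\begin{align*}
&\big((C,0),\ g_{\Delta,C}\text{ and }e_\Delta,\ t^n_\Delta\big), &&\big((C,0),\ e_\Delta|g_{\Delta,C},\ t^n_\Delta\big)^* &&\text{for }\Delta\supsetneq\Gamma,\\
&\big((C,1),\ h_{\Delta,C}\text{ and }e_\Delta,\ \emptyset\big), &&\big((C,1),\ e_\Delta|h_{\Delta,C},\ \emptyset\big)^* &&\text{for }\Delta\supseteq\Gamma.
\end{align*}
By Lemma~\ref{lem:definable}, the members of $t^{n+1}_\Gamma$ at $v$ are the entries of the profile of $[\Gamma]^a_v$, with each proper closed class, of type $\Delta$ say, replaced by $|t^n_\Delta|^a_v$. We claim:
\begin{enumerate}
\item[a)] if $[\Gamma]^a_w=[\Gamma']^{a'}_w$, then $|t^n_\Gamma|^a_w=|t^n_{\Gamma'}|^{a'}_w$;
\item[b)] the converse holds when $n>|\Sigma\setminus\Gamma|$ and $n>|\Sigma\setminus\Gamma'|$.
\end{enumerate}
Both are trivial for $n=0$. Assume them for $n$.

If the two classes are equal, they have the same profile at each $v\geq w$. A proper closed class then has two presentations $[\Delta]^a_v=[\Delta']^{a'}_v$, and by a) it is replaced by the same value on both sides. This proves a) for $n+1$.

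Now let the values of $t^{n+1}_\Gamma$ and $t^{n+1}_{\Gamma'}$ be equal, where $n+1$ exceeds $|\Sigma\setminus\Gamma|$ and $|\Sigma\setminus\Gamma'|$. The sets $\Delta\supsetneq\Gamma$ and $\Delta'\supsetneq\Gamma'$ omit fewer than $n$ members of $\Sigma$. By b), equal members therefore come from equal entries. So the profiles agree at each $v\geq w$, and Proposition~\ref{prop:determine} gives b) for $n+1$.

Take $t_\Gamma=t_\Gamma^{|\Sigma|+1}$.
\end{proof}

We write $t_\phi$ for $t_{\{\phi\}}$. The theorem says that Pitts's formula $\forall\z\,(\phi(\p_1,\z)\leftrightarrow\phi'(\p_2,\z))$ is an equality of names. Explicitly:

\begin{corollary}\label{cor:pitts}
For $\phi,\phi'\in\Sigma$ and any formula $\chi(\p_1,\p_2)$,
\[
\chi\vdash\phi(\p_1,\z)\leftrightarrow\phi'(\p_2,\z)\iff\chi\vdash t_\phi(\p_1)\approx t_{\phi'}(\p_2).
\]
\end{corollary}
\begin{proof}
Both sides say that $[\{\phi\}]^a_w=[\{\phi'\}]^{a'}_w$ whenever $w\Vdash\chi(a,a')$. For the left side, note that $\chi$ pulls back to every lift over $\up w$, and that a valuation $b$ of $\z$ on $P$ gives the lifts $(\up v,\mathrm{id},b)$.
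\end{proof}

\begin{theorem}[Normal form]\label{thm:normal}
Every $\tau$-coequivalence relation of $\IPC$ is named by a name, which can be computed from the relation.
\end{theorem}
\begin{proof}
Given $\rho$, let $\Sigma$ consist of the variables and the subformulas of $\phi=\rho(\p,\z)$, and put $t=t_\phi$. By symmetry and transitivity, $\rho(\p_1,\p_2)\vdash\rho(\p_1,\z)\leftrightarrow\rho(\p_2,\z)$. So $\rho\vdash t(\p_1)\approx t(\p_2)$ by Corollary~\ref{cor:pitts}. The same corollary gives $t(\p_1)\approx t(\p_2)\vdash\rho(\p_1,\z)\leftrightarrow\rho(\p_2,\z)$. Substituting $\p_2$ for $\z$ and using reflexivity, we obtain $\tau(\p_2)\wedge(t(\p_1)\approx t(\p_2))\vdash\rho$.
\end{proof}

\begin{remark}
The objects of the ex/reg-completion of $\mathbf{HA}_{fp}^{op}$ are the coequivalence relations. By Proposition~\ref{prop:equality} and Theorem~\ref{thm:normal}, they can be taken to be the pairs $(\tau,t)$ of an arbitrary formula and an arbitrary name, subject to no side condition.
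\end{remark}

\section{Separation and rank}\label{sec:sep}

\subsection{A pigeonhole criterion}

\begin{lemma}\label{lem:rankone}
A coequivalence relation separates variables if and only if it has a name of rank at most $1$.
\end{lemma}
\begin{proof}
One direction is in Example~\ref{ex:names}. The value at $w$ of a name of rank at most $1$ records, for each kind and label, the set $N\cap\up w$, where $N$ is the set of points at which some clause of that kind and label is active. It suffices to find, for each such $N$, finitely many formulas with two properties: their truth at $v$ depends only on $N\cap\up v$, and their truth sets in $\up v$ determine whether $v\in N$.

For plain clauses, $N$ is defined by a guard $\theta$, built from $m$ formulas, say. Put
\[
\alpha_0=\beta_0=\bot,\qquad\alpha_{i+1}=\Box(\theta\Rightarrow\beta_i),\qquad\beta_{i+1}=\Box((\text{not }\theta)\Rightarrow\alpha_i).
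\]
Then $v\nVdash\alpha_i$ if and only if $\up v$ contains an increasing chain of $i$ points which lie alternately inside and outside $N$, starting inside. The same holds for $\beta_i$, starting outside. By persistence, such chains have at most $m+1$ points. Hence $v\in N$ if and only if $v\nVdash\alpha_i$ and $v\Vdash\beta_i$ for some $i\leq m+1$.

For critical clauses, $N$ is the union of the antichains of $\gamma_j$-critical points, for $1\leq j\leq m$. Put $\delta_1=\bigwedge_j\gamma_j$ and $\delta_{i+1}=\bigwedge_j\Box_{\gamma_j}(\gamma_j\to\delta_i)$. By Lemma~\ref{lem:guards}, $v\nVdash\delta_i$ if and only if $N\cap\up v$ contains a chain of $i$ distinct points. Hence $v\in N$ if and only if $v$ is $\delta_i$-critical for some $i\leq m$.
\end{proof}

Fix a $\tau$-coequivalence relation $\rho$, and let $\Lambda$ be the set of subformulas of $\tau(\p)$ and of $\rho(\p,\p)$.

\begin{definition}[Neighbours and states]
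Valuations $a,a'$ on a poset are \emph{neighbours at $w$} if $w\Vdash\tau(a)\wedge\tau(a')$ and $v\Vdash\rho(a,a')$ for all $v>w$. They are \emph{related at $w$} if $w\Vdash\rho(a,a')$. The \emph{state} of $a$ at $w$ is the pair consisting of $a(w)$ and the set of $\lambda\in\Lambda$ forced under $a$ at every $v>w$.
\end{definition}

\begin{theorem}\label{thm:criterion}
The following are equivalent, where 2 and 3 refer to all points $w$ of all finite posets.
\begin{enumerate}
\item $\rho$ separates variables.
\item There is a number $k$ such that, among any $k+1$ valuations which are pairwise neighbours at $w$, two are related at $w$.
\item Neighbours at $w$ with the same state at $w$ are related at $w$.
\end{enumerate}
\end{theorem}
\begin{proof}
$1\Rightarrow2$. If $\psi_1,\dots,\psi_m$ separate $\rho$, then neighbours which give the $\psi_i$ the same truth values at $w$ are related at $w$. Take $k=2^m$.

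$2\Rightarrow3$. Let $a,a'$ be neighbours at $w$ with the same state, and let $U=\{v:v>w\}$. Let $P_m$ consist of a root below $m$ disjoint copies of $U$. A word $x\in\{a,a'\}^m$ defines a valuation $b_x$ on $P_m$, which has colour $a(w)$ at the root and agrees with $x_i$ on the $i$-th copy. Its state at the root is the common state of $a$ and $a'$. By Lemma~\ref{lem:root} the root forces $\tau(b_x)$, and so any two of the $b_x$ are neighbours at the root.

For $d,d'\in\{a,a'\}$, let $\Theta(d,d')$ be the set of subformulas of $\rho$ forced throughout $U$ under $(d,d')$. Since the states agree, $\Theta(a,a)=\Theta(a',a')$. By Lemma~\ref{lem:root}, whether $b_x$ and $b_y$ are related at the root depends only on the set $\bigcap_i\Theta(x_i,y_i)$.

Apply 2 to the words $(a')^ja^{k+1-j}$ for $0\leq j\leq k$. For any two of them, taken in increasing order of $j$, the set in question is $\Theta(a,a)\cap\Theta(a,a')$. So this set makes the valuations related. The same set belongs to the pairs of words $(aa,aa')$ and $(aa',a'a')$ on $P_2$. By transitivity, $b_{aa}$ and $b_{a'a'}$ are related at the root of $P_2$. Their set is $\Theta(a,a')$, so $a$ and $a'$ are related at $w$.

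$3\Rightarrow1$. Let $\Sigma$ consist of the variables, the subformulas of $\rho(\p,\z)$ and the set $\Lambda(\z)$, and let $\Gamma=\{\rho(\p,\z)\}$. The state of a lift $(Q,f,b)$ will mean the state of $b$ at the root. Let $I(a,w)$ be the set of states of the lifts over $w$ in $A=[\Gamma]^a_w$. By (B2), these are the pairs $(c,\tp(S)\cap\Lambda(\z))$ with $S\subseteq A$ a base at $w$ and $c\in\col(S)$. Mark such a pair plain if $S$ can be chosen to contain a lift over $w$, and critical otherwise.

By Lemma~\ref{lem:definable}.1, a given pair is a plain member of $I(a,w)$ exactly when a certain guard holds at $w$. It is a critical member exactly when, for some $\Delta$, the point $w$ is $e_\Delta$-critical and satisfies a certain guard. So by Lemma~\ref{lem:guards}.3 there is a name $t$ of rank at most $1$ whose members at $w$ are the marked elements of $I(a,w)$, used as labels. These depend only on the class $A$, so $\rho\vdash t(\p_1)\approx t(\p_2)$. By Lemma~\ref{lem:rankone} it remains to show that $t$ names $\rho$.

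If not, there are $a,a'$ and a maximal point $w$ that forces $\tau(a)\wedge\tau(a')\wedge(t(a)\approx t(a'))$ but not $\rho(a,a')$. Then $a,a'$ are neighbours at $w$, and $I(a,w)=I(a',w)$. This set contains the state of $a$, so it has an element $\kappa$ that is maximal under componentwise inclusion. Let $u=(Q,f,b)\in[\Gamma]^a_w$ be a lift over $w$ with state $\kappa$, and let $q$ be maximal in $f^{-1}(w)$. The state of $u_q$ contains $\kappa$ and lies in $I(a,w)$, so it equals $\kappa$. Thus we may assume that only the root of $Q$ lies over $w$. Choose $(Q',f',b')\in[\Gamma]^{a'}_w$ in the same way.

Give $\{(q,q'):f(q)=f'(q')\}$ the product order. Its projections onto $Q$ and $Q'$ are surjective p-morphisms, under which only the root goes to the root. Pull $a,a',b,b'$ back to this poset. Then $b$ and $b'$ both have state $\kappa$ at the root, and $\rho(a,b)$ and $\rho(a',b')$ hold everywhere. Moreover $\rho(a,a')$ holds at every point other than the root. So $b,b'$ are neighbours at the root, and by 3 they are related there. Hence so are $a$ and $a'$. This gives $w\Vdash\rho(a,a')$, a contradiction.
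\end{proof}

\begin{corollary}\label{cor:pspace}
It is PSPACE-complete to decide whether a coequivalence relation of $\IPC$ separates variables. When it does, separating formulas can be computed.
\end{corollary}
\begin{proof}
Write ${\sim}\chi$ for $\chi\to\rho$. We claim that condition 3 is equivalent to
\[
\tau(\p_1)\wedge\tau(\p_2)\wedge\bigwedge_{p\in\p}({\sim}p_1\leftrightarrow{\sim}p_2)\wedge\bigwedge_{\lambda\in\Lambda}\big({\sim}(\rho\to\lambda(\p_1))\leftrightarrow{\sim}(\rho\to\lambda(\p_2))\big)\ \vdash\ \rho.
\]
Indeed, this fails exactly when the premise is forced at some $\rho$-critical point. At such a point, by Lemma~\ref{lem:guards}.2, the premise says that the two valuations are neighbours with the same state. The sequent has polynomial size, and $\IPC$ is PSPACE-complete \cite{Statman}. This gives the upper bound. The constructions in Theorem~\ref{thm:criterion} and Lemma~\ref{lem:rankone} are effective.

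For hardness, associate with a formula $\phi(\overline r)$ the $\top$-coequivalence relation
\[
\bigwedge_{r\in\overline r}(r_1\leftrightarrow r_2)\wedge(q_1\leftrightarrow q_2)\wedge\big(\phi(\overline r_1)\vee q_1\vee(p_1\leftrightarrow p_2)\big),
\]
where $p,q$ are new variables. If $\phi$ is provable, this separates variables. If not, place $k+1$ copies of a countermodel above a new root of empty colour, and make $q$ true exactly on the copies. Let $a_i$ make $p$ true exactly on the $i$-th copy. The $a_i$ are pairwise neighbours at the root and no two are related there. So condition 2 fails for every $k$.
\end{proof}

\subsection{The hierarchy of names}

We now show that the definition of a name cannot be simplified by bounding the rank or by dropping a kind of clause. Consider a finite tree with a valuation $a$, such that:
\begin{itemize}
\item each inner node has exactly four leaves among its immediate successors;
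\item $p$ is true at two of these four leaves, and is false at all inner nodes;
\item all other variables are true at all leaves.
\end{itemize}
For a leaf $x$, let $a^x$ result from $a$ by changing the value of $p$ at $x$. Both colours still occur among the four leaves. So, by Lemma~\ref{lem:root}, each $v\neq x$ forces the same formulas under $a$ and $a^x$, and the same formulas hold at all of its strict successors. Hence the same clauses are active at $v$ under $a$ and $a^x$.

\begin{definition}[Trace]
Let $v<x$. A \emph{trace} of a name $s$ from $v$ to $x$ consists of points $v\leq v_1\leq\dots\leq v_m<x$, with $m\geq0$, and names $s=s_0,\dots,s_m$. We require that $s_i$ is the name in a clause of $s_{i-1}$ active at $v_i$, and that $s_m$ has different members at $x$ under $a$ and $a^x$.
\end{definition}

The last condition depends only on $s_m$ and the colour of $x$. It forces $s_m\neq\emptyset$, so $m$ is less than the rank of $s$.

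\begin{lemma}\label{lem:trace}
$|s|^a_v\neq|s|^{a^x}_v$ if and only if $s$ has a trace from $v$ to $x$.
\end{lemma}
\begin{proof}
If the values differ, then the members of $s$ differ at some $v'$ with $v\leq v'\leq x$. If $v'=x$, take $m=0$. Otherwise the name in some clause active at $v'$ has different values at $v'$, and we use induction on rank.

Conversely, given a trace, we show by induction on $m$ that $|s|^{a^x}_v\neq|s'|^a_v$ for \emph{every} name $s'$. Suppose $m=0$, and let $x'$ be the sibling leaf of $x$ with the same colour under $a$. Under $a$, every name has the same members at $x$ and at $x'$, up to renaming the point. Under $a^x$, the name $s$ does not. Suppose $m>0$. An equality would make $|s_1|^{a^x}_{v_1}$ equal to $|s''|^a_{v_1}$ for some name $s''$, contrary to the induction hypothesis.
\end{proof}

\begin{theorem}\label{thm:hierarchy}
For every $n\geq1$ there is a $\top$-coequivalence relation with a name of rank $n+1$ and no name of smaller rank. Moreover, Theorem~\ref{thm:normal} fails if either kind of clause is omitted from the definition of a name.
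\end{theorem}
\begin{proof}
Take as inner nodes the strictly increasing sequences in $\{1,\dots,n\}$, ordered by extension. The \emph{level} of a node is its last entry, or $0$ for the root. For $1\leq i\leq n+1$, let $q_i$ be true at the leaves and at the nodes of level at least $i$. Put
\[
s^{n+1}=\langle p\rangle,\qquad s^i=\{(0,\ q_i\text{ and not }q_{i+1},\ s^{i+1})\}\quad(1\leq i\leq n).
\]
Then $s^1$ has rank $n+1$. It has a trace from the root to $x$ exactly when the branch to $x$ meets all the levels $1,\dots,n$. Let $x$ be such a leaf, and suppose that a name $t$ of rank at most $n$ names the same relation as $s^1$. By Lemma~\ref{lem:trace}, $t$ has a trace from the root to $x$. This trace has at most $n-1$ points, so it misses some level $i\geq1$. Nodes of the same level generate isomorphic models. So the trace can be copied to a branch which meets every level except $i$, and ends in a leaf $y$ with the colour of $x$. Now $t$ distinguishes $a$ from $a^y$ at the root, whereas $s^1$ does not. This is a contradiction.

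For the second claim take just two inner nodes $r<w$, and let $q$ be true exactly at the leaves. Then $r$ and $w$ force the same formulas, so $r$ is not critical for any formula. Let $x$ and $y$ be leaves of the same colour immediately above $w$ and $r$ respectively. We use the names of Example~\ref{ex:names}, and traces starting from $r$.

The name $t_{\mathrm{cr}}$ has a trace to $x$ and none to $y$. But for a name built from plain clauses only, a trace to $x$ gives a trace to $y$, on replacing every $v_i$ by $r$. So no such name can replace $t_{\mathrm{cr}}$.

The name $t_{\mathrm{pl}}$ has a trace to $y$, and has the same value at $y$ under $a$ and $a^y$. But for a name built from critical clauses only, a trace to $y$ has $m=0$, so the value at $y$ changes. So no such name can replace $t_{\mathrm{pl}}$.
\end{proof}

\section{Coequivalence separation and imaginaries}\label{sec:imag}

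In this section $L$ is any superintuitionistic or normal modal logic whose algebras have a model completion $T_L$. Examples are $\IPC$, $\mathsf{S5}$ and $\mathsf{GL}$ \cite{GZ02}. We use the following standard facts \cite{Hodges,CZ}.
\begin{itemize}
\item $T_L$ eliminates quantifiers, and its models are the existentially closed $L$-algebras. Every $L$-algebra embeds in a model.
\item $L$-algebras have the amalgamation and congruence extension properties. So if $A\subseteq H$ and $h\colon A\to B$, then $h$ extends to a homomorphism from $H$ to an extension of $B$.
\item $\phi\vdash\psi$ if and only if $\phi=1$ implies $\psi=1$ in every $L$-algebra, or equivalently in every model of $T_L$.
\end{itemize}
We write $\mathcal F/\phi$ for the algebra presented by $\phi=1$. The letters $a,b,z$ now denote tuples of elements, and $\langle a\rangle$ is the subalgebra generated by $a$.

Let $\HH$ be a monster model of a completion of $T_L$. Thus a small extension of a small subalgebra of $\HH$ embeds in $\HH$ over that subalgebra, and tuples satisfying the same equations are conjugate under automorphisms. ``Definable'' means definable with parameters.

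\begin{definition}[Weak elimination \cite{Poizat}]
$T_L$ \emph{weakly eliminates imaginaries} if, for every such $\HH$ and every definable $D\subseteq\HH^m$, there is a finite tuple $b$ in $\HH$ with two properties. Every automorphism fixing $b$ preserves $D$, and $b$ has a finite orbit under the automorphisms preserving $D$.
\end{definition}

Put $\phi(a,H)=\{z\in H^m:\phi(a,z)=1\}$. A \emph{solution set} is a \emph{non-empty} set of this form. Our first step reduces all definable sets to solution sets. It parallels the reduction to irreducible closed sets in equational theories \cite[Lemma 2.6]{MZ}. For weak elimination of imaginaries in products and Boolean powers, see \cite{DH}.

\begin{lemma}\label{lem:decompose}
Every definable $D\subseteq\HH^m$ is the symmetric difference of a unique finite family of distinct solution sets.
\end{lemma}
\begin{proof}
The sets $\phi(a,\HH)$ include $\HH^m$ and are closed under intersection. So existence follows from quantifier elimination.

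For uniqueness, we show that a non-empty finite family of distinct solution sets has non-empty symmetric difference. Let $V$ be a maximal member, and let $V_1,\dots,V_k$ be the others. Choose $z_0\in V$ and $z_i\in V\setminus V_i$. Embed $\HH$ diagonally in $\HH^{k+1}$. There, $(z_0,\dots,z_k)$ satisfies the equation of $V$ and none of the equations of the $V_i$. As $\HH$ is existentially closed, some tuple of $\HH$ does the same. This tuple lies in exactly one member of the family.
\end{proof}

\begin{lemma}\label{lem:equation}
For formulas $\phi(\p,\z)$ and $\phi'(\p,\z)$ there is a formula $\epsilon(\p_1,\p_2)$ such that, in every model $H$ of $T_L$,
\[
\epsilon(a,a')=1\iff\phi(a,H)=\phi'(a',H)\neq\emptyset.
\]
\end{lemma}
\begin{proof}
The right side is equivalent in $T_L$ to a quantifier-free first-order formula $E(a,a')$. So an arbitrary $L$-algebra $A$ satisfies $E(a,a')$ if and only if
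\begin{enumerate}
\item[(i)] $\phi(a,z)=1$ has a solution in some extension of $A$, and
\item[(ii)] $\phi(a,z)=1$ and $\phi'(a',z)=1$ have the same solutions in every extension of $A$.
\end{enumerate}

We show that $E$ is preserved by every homomorphism $h\colon A\to B$. Let $z\in H\supseteq A$ be as in (i); by (ii) it solves both equations. Extending $h$ to $H$ gives (i) for $B$. Suppose that $z'\in K\supseteq B$ solves one of the two equations, with parameters $h(a),h(a')$. The map $x\mapsto(x,h(x))$ embeds $A$ in $H\times K$, where $(z,z')$ solves that equation. By (ii) it solves the other, and hence so does $z'$.

Next, $E$ holds in the trivial algebra and is preserved by binary products. This is clear for (i). For (ii), any extension of $A_1\times A_2$ splits along the element $(1,0)$ as $K_1\times K_2$, with $A_i\subseteq K_i$.

Write $E$ as a disjunction of satisfiable conjunctions of literals, and let $\epsilon_i=1$ be the positive part of the $i$-th disjunct. The generators of $\mathcal F/\epsilon_i$ satisfy that disjunct. By preservation under homomorphisms, $\epsilon_i=1$ implies $E$. So $E$ is equivalent to the disjunction of the equations $\epsilon_i=1$. In $\prod_i\mathcal F/\epsilon_i$, the tuple formed by the generators satisfies $E$, and hence some $\epsilon_j=1$. Projecting, we get $\epsilon_i\vdash\epsilon_j$ for all $i$. Take $\epsilon=\epsilon_j$.
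\end{proof}

Recall that $L$ has the \emph{Beth property} if, whenever $\phi(\p,q_1)\wedge\phi(\p,q_2)\vdash q_1\leftrightarrow q_2$, there is $\psi(\p)$ with $\phi(\p,q)\vdash q\leftrightarrow\psi(\p)$.

\begin{lemma}\label{lem:acl}
Let $L$ have the Beth property. If an element $b\in\HH$ has finitely many conjugates over a finite tuple $a$, then $b\in\langle a\rangle$.
\end{lemma}
\begin{proof}
Suppose that $b\notin\langle a\rangle$, and let $B=\langle a,b\rangle$. There are homomorphisms $h_0,h_1\colon B\to K$ which agree on $a$ and differ on $b$. For otherwise, by compactness, some $\phi$ with $\phi(a,b)=1$ would satisfy the hypothesis of the Beth property, and this would put $b$ in $\langle a\rangle$. For every $k$, the $2^k$ embeddings $(\mathrm{id},h_{i_1},\dots,h_{i_k})\colon B\to B\times K^k$ agree on $a$ and differ on $b$. Embedding $B\times K^k$ in $\HH$ over $\langle a\rangle$ yields $2^k$ conjugates of $b$ over $a$.
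\end{proof}

\begin{theorem}\label{thm:bridge}
Let $L$ be a superintuitionistic or normal modal logic with the Beth property, whose algebras have a model completion $T_L$. Then $L$ has the CoSP if and only if $T_L$ weakly eliminates imaginaries.
\end{theorem}
\begin{proof}
Assume the CoSP, and let $V=\phi(a,\HH)$ be a solution set. Take $\epsilon$ from Lemma~\ref{lem:equation} with $\phi'=\phi$. It is an $\epsilon(\p,\p)$-coequivalence relation, so it is separated by a tuple of formulas $\overline\psi$. An automorphism $g$ preserves $V$ if and only if $\epsilon(a,g(a))=1$, that is, if and only if $g$ fixes $\overline\psi(a)$. Now let $D$ be definable, and let $b$ be the concatenation of these tuples for the solution sets given by Lemma~\ref{lem:decompose}. An automorphism fixing $b$ preserves $D$. An automorphism preserving $D$ permutes those solution sets, by uniqueness, so the orbit of $b$ is finite.

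Conversely, assume weak elimination, and let $\rho$ be a $\tau$-coequivalence relation. We may suppose that $\tau$ is consistent. Embed $\mathcal F/\rho$ in a monster model $\HH$, and let $a,a'$ be the images of $\p_1,\p_2$. Put $V=\rho(a,\HH)=\rho(a',\HH)$, and let $b$ be given by weak elimination for $V$. Automorphisms fixing $a$ preserve $V$, and so do those fixing $a'$. By Lemma~\ref{lem:acl}, $b=\overline\psi(a)=\overline\chi(a')$ for some tuples of formulas $\overline\psi,\overline\chi$. Thus $\rho\vdash\psi_i(\p_1)\leftrightarrow\chi_i(\p_2)$ for each $i$. By reflexivity $\tau\vdash\psi_i\leftrightarrow\chi_i$. So $\rho\vdash\rho'$, where
\[
\rho'=\tau(\p_1)\wedge\tau(\p_2)\wedge\bigwedge_i\big(\psi_i(\p_1)\leftrightarrow\psi_i(\p_2)\big).
\]
By reflexivity, each of the two canonical maps from $\mathcal F/\tau$ to $\mathcal F/\rho$ has a retraction, and so is an embedding. The same holds for $\rho'$. Hence we can embed $\mathcal F/\rho'$ in $\HH$ so that $\p_1$ goes to $a$, and the image $a''$ of $\p_2$ satisfies the same equations as $a$. An automorphism sending $a$ to $a''$ fixes $b=\overline\psi(a)=\overline\psi(a'')$, so it preserves $V$. As $a\in V$, we get $a''\in V$. So $\rho=1$ holds in $\mathcal F/\rho'$, that is, $\rho'\vdash\rho$.
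\end{proof}

\begin{remark}
The word ``weakly'' cannot be dropped. Classical logic has the CoSP \cite{AD}, but in an atomless Boolean algebra the set $\{e,\neg e\}$, for $e\neq0,1$, has no canonical parameter. Such a parameter would lie in $\langle e\rangle$ and be fixed when $e$ and $\neg e$ are exchanged, so it would consist of constants.
\end{remark}

Since $\IPC$ and $\mathsf{S5}$ have the Beth property and lack the CoSP, neither existentially closed Heyting algebras nor existentially closed monadic algebras weakly eliminate imaginaries. For Heyting algebras, we can now say what has to be added.

Each name $t$ defines an imaginary sort, the quotient of the set of tuples by the relation $(t\approx t)(a,a')=1$. Write $t(a)$ for the class of $a$. We identify $t(a)$ with $t'(a')$ when $(t\approx t')(a,a')=1$. By Proposition~\ref{prop:equality} and completeness, this identification is an equivalence relation. Automorphisms act by $g(t(a))=t(g(a))$.

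\begin{theorem}\label{thm:ei}
Let $\HH$ be a monster model of the theory of existentially closed Heyting algebras. For every definable $D\subseteq\HH^m$ there are names $t_1,\dots,t_k$ and a tuple $a$ such that an automorphism preserves $D$ if and only if it preserves the set $\{t_1(a),\dots,t_k(a)\}$. Thus the theory eliminates imaginaries in the sorts of finite sets of names.
\end{theorem}
\begin{proof}
Let $V_i=\phi_i(a,\HH)$, for $1\leq i\leq k$, be the solution sets that Lemma~\ref{lem:decompose} associates with $D$. Choose $\Sigma$ containing all the $\phi_i$, and put $t_i=t_{\phi_i}$. An automorphism $g$ preserves $D$ exactly when it permutes the $V_i$. So it suffices to show that $g(V_i)=V_j$ if and only if $t_i(g(a))=t_j(a)$.

By Corollary~\ref{cor:pitts}, $t_i(\p_1)\approx t_j(\p_2)\vdash\phi_i(\p_1,\z)\leftrightarrow\phi_j(\p_2,\z)$. This gives the direction from right to left. For the other direction, take $\epsilon$ from Lemma~\ref{lem:equation} for $\phi_i,\phi_j$. If $g(V_i)=V_j$, then $\epsilon(g(a),a)=1$. By the choice of $\epsilon$,
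\[
\epsilon\wedge\phi_i(\p_1,\z)\vdash\phi_j(\p_2,\z)\qquad\text{and}\qquad\epsilon\wedge\phi_j(\p_2,\z)\vdash\phi_i(\p_1,\z).
\]
The deduction theorem and Corollary~\ref{cor:pitts} give $\epsilon\vdash t_i(\p_1)\approx t_j(\p_2)$. Hence $t_i(g(a))=t_j(a)$.
\end{proof}

Theorem~\ref{thm:bridge} covers modal logics, but we have proved the normal form and the pigeonhole criterion only for $\IPC$. It would be especially interesting to find their counterparts for $\mathsf{K4}$ and $\mathsf{S4}$, which lack uniform interpolation, so that Lemma~\ref{lem:types} is not available.

\end{document}
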